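\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\bs}{{\bar s}}
\newcommand{\be}{{\bar\eta}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}

\title[Picard--Lefschetz by projection from the vertex]{The arithmetic Picard--Lefschetz formula for diagonal singularities, by projection from the vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Chuang's arithmetic Picard--Lefschetz formula for diagonal singularities. Under projection from the vertex of $F(y)+u\pi^v=0$, the projective hypersurface $F=0$ pulls back to $v$ times the special fibre. This reduces the unipotent part of the variation to the action of inertia on roots of $\pi^v$. The proof needs neither complex topology nor semistable reduction, and works in every characteristic.
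\end{abstract}

\maketitle

\section{The theorem}

Let $R$ be a henselian discrete valuation ring with fraction field $K$, uniformizer $\pi$, closed point $s$, generic point $\eta$ and inertia group $I$. Let $\ell$ be a prime invertible in $R$. Cohomology has coefficients in $E=\overline{\mathbb Q}_\ell$ unless stated otherwise. Let $t\colon I\to\mathbb Z_\ell(1)$ be the action on the $\ell$-power roots of $\pi$. Fix $\sigma_0\in I$ lifting a topological generator of tame inertia, and define $\nu\colon I\to\mathbb Z_\ell$ by $t(\sigma)=\nu(\sigma)t(\sigma_0)$.

Let $X$ be proper and flat over $R$, of relative dimension $n\ge1$, and smooth outside a finite set $\Sigma\subset X_\bs$. Assume that each $(X,x)$, $x\in\Sigma$, is \'etale-locally isomorphic over $R$ to
\begin{equation}\label{model}
a_0z_0^{k_0}+\dots+a_nz_n^{k_n}+u\pi^v=0
\end{equation}
at the origin of its special fibre. Here $a_i,u\in R^\times$, $v\ge1$, and the $k_i\ge2$ are invertible in $R$. These data may depend on $x$.

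Write $\Psi,\Phi$ for the nearby and vanishing cycle complexes of the constant sheaf, and put
\[
V_x=H^n_x(X_\bs,\Psi),\qquad W_x=\cH^n(\Phi)_x=\cH^n(\Psi)_x .
\]
There are natural maps $j\colon V_x\to W_x$, $\iota_x\colon V_x\to H^n(X_\be)$, $\can_x\colon H^n(X_\be)\to W_x$ and $\Var_x(\sigma)\colon W_x\to V_x$, and a pairing $W_x\times V_x\to E(-n)$; see \S\ref{facts}. We fix a basis of $E(-n)$ and write $\langle\ ,\ \rangle$ for the scalar values of this pairing and of the Poincar\'e pairing. The local intersection form is $(a,b)=-(-1)^{n(n-1)/2}\langle ja,b\rangle$. Finally, put
\[
\Xi_x=\prod_{i=0}^n\bigl(\mu_{k_i}(E)\setminus\{1\}\bigr),\qquad
\Lambda_\zeta=\prod_i\zeta_i,\qquad
d_\zeta=\prod_i\frac{\zeta_i-1}{k_i}\qquad(\zeta\in\Xi_x).
\]

\begin{theorem}\label{main}
The spaces $V_x$ have bases $(e_\zeta)_{\zeta\in\Xi_x}$ with the following properties.
\begin{enumerate}
\item Inertia acts tamely on $V_x$, with $\sigma_0e_\zeta=\Lambda_\zeta^ve_\zeta$. Moreover
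\[
(e_\zeta,e_{\zeta^{-1}})=(-1)^{n(n+1)/2}\,\frac{\Lambda_\zeta-1}{d_\zeta},\qquad
(e_\zeta,e_\xi)=0\quad\text{if }\xi\ne\zeta^{-1}.
\]
\item Specialization is an isomorphism in degrees other than $n,n+1$, and there is a Galois-equivariant exact sequence
\[
0\to H^n(X_\bs)\to H^n(X_\be)\xrightarrow{\can}\bigoplus_{x\in\Sigma}W_x\to H^{n+1}(X_\bs)\to H^{n+1}(X_\be)\to0 .
\]
The pairing of $W_x$ with $V_x$ is perfect. In the dual basis, $\can_x\alpha=\sum_\zeta\langle\alpha,\iota_xe_\zeta\rangle e_\zeta^*$.
\item Let $\kappa_\zeta$ be the tame character with $\kappa_\zeta(\sigma_0)=\Lambda_\zeta^{-v}$. For $\sigma\in I$,
\[
\Var_x(\sigma)e_\zeta^*=C_{\zeta,x}(\sigma)e_{\zeta^{-1}},\qquad
C_{\zeta,x}(\sigma)=d_\zeta\cdot
\begin{cases}
\dfrac{\kappa_\zeta(\sigma)-1}{1-\Lambda_\zeta},&\Lambda_\zeta\ne1,\\[8pt]
v\,\nu(\sigma),&\Lambda_\zeta=1.
\end{cases}
\]
Inertia acts tamely on $H^n(X_\be)$, by
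\[
\sigma\alpha=\alpha+\sum_{x\in\Sigma}\sum_{\zeta\in\Xi_x}C_{\zeta,x}(\sigma)\,\langle\alpha,\iota_xe_\zeta\rangle\,\iota_xe_{\zeta^{-1}} .
\]
\item The space $V_x^I$ is spanned by the $e_\zeta$ with $\Lambda_\zeta^v=1$. Suppose that the residue field is $\FF_q$ and that $x$ is $\FF_q$-rational, its chart \eqref{model} involving no residue field extension. For $Q=q^r$, geometric Frobenius satisfies
\[
\Tr(\Frob_q^r\mid V_x^I)=
\sum_{\substack{\zeta\in\Xi_x,\ \Lambda_\zeta^v=1\\ \zeta_i^{Q-1}=1\text{ for all }i}}
J(\chi_{\zeta_0},\dots,\chi_{\zeta_n})\prod_i\chi_{\zeta_i}(\bar u/\bar a_i).
\]
\end{enumerate}
\end{theorem}

In (4), $J(\chi_0,\dots,\chi_n)=(-1)^n\sum\prod_i\chi_i(t_i)$, summed over $t_i\in\FF_Q^\times$ with $\sum t_i=-1$. To define the characters, put $m=\operatorname{lcm}(k_0,\dots,k_n)$ and $\omega=\sigma_0(\pi^{1/m})/\pi^{1/m}$. This is a primitive $m$-th root of unity, which we identify with its reduction. For $b\in\FF_Q^\times$, choose $y\in\overline\FF_q$ with $y^m=b$, write $y^{Q-1}=\omega^c$, and set $\chi_{\zeta_i}(b)=\zeta_i^{-c}$. This is independent of $y$ because $\zeta_i^{Q-1}=1$.

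\subsection*{Earlier proofs}
For $\operatorname{char}K=0$, Theorem~\ref{main} is the main theorem of Chuang \cite[Theorems 1.1 and 3.14]{Ch}. Its difficult part is (3) when $\Lambda_\zeta=1$. There the local monodromy is trivial and the intersection form vanishes, so they do not determine the variation. For $k_i=2$ and $n$ odd, this is the case that Deligne \cite[XV]{SGA7} treated by transcendental methods.

Chuang's proof is also transcendental. It constructs a toric compactification with normal crossings boundary, passes to $\mathbb C$ through a universal family, and imports the formulas of Pham \cite{Ph} and the Thom--Sebastiani formula for the variation. It also uses duality for nearby cycles, Illusie's concentration theorem \cite{I2}, and Artin--Schreier cohomology.

Illusie \cite{I1} gave an algebraic proof for quadratic and certain homogeneous singularities, by constructing a semistable model and using the Rapoport--Zink description of its nearby cycles. Azouri and Jacobsen \cite{AJ} obtain a motivic version for certain quasi-homogeneous singularities, with regular total space over a field. They pass to a semistable model, then to $xy=t$, then to the Kummer motive. Their result expresses the variation as a multiple of a residue map followed by a boundary map.

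\subsection*{What is new}
The new step is Lemma~\ref{key}. It proves a formula of the same shape directly on the given model, for every $v$, by a short cochain computation. With it, Theorem~\ref{main} follows from the definition of vanishing cycles and the basic theorems of \'etale cohomology. None of the tools listed above is used; local duality and concentration are proved along the way. The hypothesis $\operatorname{char}K=0$ is removed. The other ideas are classical: the cone argument of Lemma~\ref{cone} is Deligne's \cite[XV, \S2]{SGA7}, passing to a Fermat cover is a standard device, and the point count in \S\ref{frob} is Weil's \cite{W}.

\section{Standard facts}\label{facts}

We use smooth and proper base change, purity for smooth pairs over $R$, Poincar\'e duality, weak Lefschetz and the trace formula \cite[Ch.~VI]{Mi}. We use the following formal properties of vanishing cycles \cite[XIII, \S\S1.4, 2.1, 2.4]{SGA7}. Here $X$ may be separated instead of proper.

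\smallskip
(N1) There is a triangle $E\to\Psi\to\Phi\to$, compatible with \'etale localization and proper direct image. The complex $\Phi$ is acyclic where $X$ is smooth. For proper $X$, $H^*(X_\bs,\Psi)=H^*(X_\be)$.

\smallskip
(N2) For $\sigma\in I$, the endomorphism $\sigma-1$ of the complex $\Psi$ kills the image of $E$. It therefore factors through a map of complexes $\Var(\sigma)\colon\Phi\to\Psi$. Applying $H^n_x$ defines $\Var_x(\sigma)$. Consequently $\Var_x(\sigma)\circ j=\sigma-1$ on $V_x$, and for proper $X$
\[
\sigma-1=\sum_x\iota_x\circ\Var_x(\sigma)\circ\can_x\quad\text{on }H^n(X_\be).
\]

(N3) There are natural maps $\iota_x\colon H^i_x(\Psi)\to H^i_c(X_\be)$ and $\can_x\colon H^i(X_\be)\to\cH^i(\Psi)_x$. The map $j$ is their composite through $H^n_c\to H^n$. The local pairing is the cup product $W_x\times V_x\to H^{2n}_x(\Psi)$ followed by $\iota_x$ and the trace. It is \'etale-local, and
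\[
\langle\can_x\alpha,b\rangle=\int_{X_\be}\alpha\cup\iota_xb .
\]
In particular $\langle ja,b\rangle=\int\iota_xa\cup\iota_xb$ is $(-1)^n$-symmetric.

\smallskip
Until \S\ref{frob} we may and do assume that $R$ is strictly henselian. The symbol $\pm$ denotes a sign depending only on $n$ and on conventions. Its value will not matter.

\section{Homogeneous singularities}

In this section we trivialize Tate twists by $t(\sigma_0)$, so that $t=\nu$. Let $F\in R[y_0,\dots,y_n]$ be a form of degree $m\ge2$, with $m$ invertible in $R$. Assume that it defines a hypersurface $D\subset P=\mathbb P^n_R$ smooth over $R$. Put
\[
Z=\{F(y)+u\pi^v=0\}\subset\mathbb A^{n+1}_R,\qquad
\bar Z=\{F(y)+u\pi^vw^m=0\}\subset\mathbb P^{n+1}_R .
\]
Then $\bar Z\setminus Z=D$, and $\bar Z$ is smooth outside the origin $x$ of $Z_s$. We write $V,W,\iota,\can,\Var$ for the objects attached to $(Z,x)$. Projection from the vertex is the morphism
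\[
p\colon\bar Z\setminus\{x\}\longrightarrow P,\qquad(y:w)\longmapsto(y).
\]
It is the identity on $D$, maps $U=Z_s\setminus\{x\}$ into $D$, and satisfies $p^{-1}(P\setminus D)=Z_\eta$. By smooth and proper base change and the Gysin sequence, $D$ and $P\setminus D$ have the same cohomology as their geometric fibres. We have the residue and boundary maps
\[
\res\colon H^n(P\setminus D)\to H^{n-1}(D),\qquad
\partial\colon H^{n-1}(D)\to H^n_c(Z_\be),\qquad
\delta\colon H^{n-1}(U)\to V,
\]
the last because $\Psi|_U=E$.

\begin{lemma}\label{cone}
The maps $\iota\colon H^i_x(\Psi)\to H^i_c(Z_\be)$ and $\can\colon H^i(Z_\be)\to\cH^i(\Psi)_x$ are isomorphisms for all $i$, and $\iota\,\delta\,p^*=\partial$.
\end{lemma}

\begin{proof}
The special fibre $C=\bar Z_s$ is a projective cone. The map $p$ makes $C\setminus\{x\}$ a line bundle over $D_s$ with zero section $D_s$. Hence restriction gives $H^*(C\setminus\{x\},\Psi)\simeq H^*(D)$, with inverse $p^*$. Also $H^*(C,\Psi)=H^*(\bar Z_\be)$. By the five lemma, the long exact sequence of $(C,C\setminus\{x\})$ with coefficients in $\Psi$ maps isomorphically to that of $(\bar Z_\be,D_\be)$. This proves both assertions about $\iota$.

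Since $\bar Z$ is smooth along $D$, comparing the Gysin sequences of $D$ in $\bar Z_\be$ and in $C$ gives $H^*(Z_\be)=H^*(Z_s,\Psi)$. The map $H^*(Z_s,\mathcal F)\to\cH^*(\mathcal F)_x$ is bijective for $\mathcal F=\Phi$, which is supported at $x$. It is bijective for $\mathcal F=E$, because scaling $\mathbb A^1\times Z_s\to Z_s$ contracts $Z_s$ to $x$. So it is bijective for $\mathcal F=\Psi$.
\end{proof}

\begin{lemma}\label{key}
For $\alpha\in H^n(P\setminus D)$ and $\sigma\in I$,
\[
\Var(\sigma)(\can p^*\alpha)=\pm\,v\,\nu(\sigma)\;\delta(p^*\res\alpha).
\]
\end{lemma}

\begin{proof}
It suffices to work with coefficients $A=\mathbb Z/\ell^r$ and pass to the limit. Let $N$ be the restriction to $Z_s$ of the derived direct image of $A$ under $Z_\eta\to Z$. The complex $\Psi$ is defined in the same way from $Z_\be\to Z$. Computing both from one injective resolution gives maps of complexes
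\[
N\xrightarrow{\ \varepsilon\ }\Psi\xrightarrow{\ \lambda\ }\Phi\xrightarrow{\ \Var\ }\Psi,
\qquad \Var\circ\lambda=\sigma-1,\qquad(\sigma-1)\circ\varepsilon=0,
\]
where $\Var=\Var(\sigma)$. After applying the Godement resolution, all terms are flasque.

Define a complex $M$ by $M^i=\Phi^i\oplus\Psi^{i-1}$ and $d(\phi,\psi)=(d\phi,\Var\phi-d\psi)$. Since $\Var\lambda\varepsilon=0$, the rule $a\mapsto(\lambda\varepsilon a,0)$ is a map of complexes $N\to M$. On $U$ the complex $\Phi$ is acyclic, so $M\simeq\Psi[-1]\simeq A[-1]$ there. We obtain a morphism
\[
\rho\colon N|_U\longrightarrow A[-1]
\]
in the derived category. Let $a$ be a cocycle of $N$, over $U$ or in a stalk on $U$. If $\lambda\varepsilon a=d\theta$, then $(\lambda\varepsilon a,0)-d(\theta,0)=(0,-\Var\theta)$, and so
\begin{equation}\label{recipe}
\rho[a]=-[\Var\theta].
\end{equation}

\emph{Step 1: the variation is $\delta\rho$.} Let $a\in\Gamma(Z_s,N^n)$ be a cocycle. Since $\Phi$ is flasque and is acyclic on $U$, there is $\theta\in\Gamma(Z_s,\Phi^{n-1})$ such that $\lambda\varepsilon a-d\theta$ is supported at $x$. This cocycle represents the image $\can[a]$ of $[a]$ in $W=H^n_x(\Phi)$. Its image under $\Var$ is $-d\Var\theta$. By \eqref{recipe} and the definition of the boundary map $\delta$,
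\begin{equation}\label{step1}
\Var(\can[a])=\delta\rho[a|_U].
\end{equation}

\emph{Step 2: $\rho$ on Kummer classes.} Let $\mathcal O$ be the strict local ring of $Z$ at a geometric point of $U$. Let $g\in\mathcal O$ be a unit times $\pi^v$, and let the cocycle $a$ represent its Kummer class in $H^1(\mathcal O[1/\pi],A)$, the stalk of $\cH^1(N)$. As $\cH^1(\Psi)=0$ on $U$, we can write $\varepsilon a=d\gamma$. Taking $\theta=\lambda\gamma$ in \eqref{recipe} gives $\rho[a]=-(\sigma\gamma-\gamma)$. Now the local primitives of a $1$-cocycle form the torsor that it classifies, which here is the torsor of $\ell^r$-th roots of $g$. Thus $\gamma$ is such a root over $\bar K$. Units of $\mathcal O$ are $\ell^r$-th powers, so $\sigma$ moves $\gamma$ as it moves $\pi^{v/\ell^r}$. Hence
\[
\rho[a]=\pm v\,\nu(\sigma).
\]

\emph{Step 3: pull back from $P$.} Let $L$ be the restriction to $D$ of the derived direct image of $A$ under $P\setminus D\to P$. By purity, $L$ has cohomology only in degrees $0$ and $1$, and $\cH^1(L)=A$ is generated by the Kummer class of a local equation of $D$. The residue is induced by the truncation map $\res\colon L\to A[-1]$. On $U$, compare the two morphisms
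\[
p^*L\longrightarrow N|_U\xrightarrow{\ \rho\ }A[-1]
\qquad\text{and}\qquad
\pm v\,\nu(\sigma)\,p^*\res\colon\ p^*L\longrightarrow A[-1],
\]
where the first arrow is pull-back. The local equation $F/y_i^m$ of $D$ pulls back to $-u\pi^v/y_i^m$, which is a unit times $\pi^v$. By Step 2, the two morphisms agree on $\cH^1$. A morphism from a complex in degrees $\le1$ to a sheaf placed in degree $1$ is determined by its effect on $\cH^1$. So they are equal. Applying \eqref{step1} to the class $[a]$ of $p^*\alpha$ finishes the proof.
\end{proof}

The group $\mu_m$ acts on $Z$ by scaling the $y_i$. Put $\varpi=\pi^{1/m}$ and $\omega=\sigma_0(\varpi)/\varpi$, and let $T$ be pull-back by $y\mapsto\omega^{-1}y$. Write $V=V_1\oplus V_{\ne1}$ and $W=W_1\oplus W_{\ne1}$ according to the eigenvalues of $T$.

The substitution $y=\varpi^vy'$ identifies $Z$ over $K(\varpi)$ with $Y=\{F(y')+u=0\}$. The projective closure of $Y$ and its boundary $D$ are smooth and proper over $R$. So Lemma~\ref{cone} gives
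\begin{equation}\label{VY}
V\simeq H^n_c(Z_\be)\simeq H^n_c(Y_\be)\simeq H^n_c(Y_\bs).
\end{equation}

\begin{proposition}\label{hom}\leavevmode
\begin{enumerate}
\item[(a)] The pairing of $W$ with $V$ is perfect, $H^i_c(Z_\be)=0$ for $i\ne n,2n$, and $\Phi$ is concentrated in degree $n$.
\item[(b)] Inertia acts tamely on $V$, and $\sigma_0$ acts as $T^v$.
\item[(c)] The map $j$ is zero on $V_1$ and is an isomorphism $V_{\ne1}\to W_{\ne1}$.
\item[(d)] On $W_1$ we have $\Var(\sigma)=\nu(\sigma)\Var(\sigma_0)$, and the form $\langle w',\Var(\sigma_0)w\rangle$ on $W_1$ is nondegenerate and $(-1)^{n-1}$-symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
All varieties in this proof are taken over $\be$, and $h$ denotes the hyperplane class.

(a) By Lemma~\ref{cone} and (N3), the pairing is Poincar\'e duality on $Z$. Since $Z$ is smooth and affine, $H^i_c(Z)=0$ for $i<n$. Outside their middle degrees, the cohomology of the smooth hypersurfaces $\bar Z$ and $D$ is spanned by powers of $h$. So $H^i(\bar Z)\to H^i(D)$ is surjective for $i\ge n$ and injective for $n<i<2n$. This gives $H^i_c(Z)=0$ for $n<i<2n$, and $H^{2n}_c(Z)=E$. Dually, the reduced cohomology of $Z$ lies in degree $n$. By Lemma~\ref{cone} it equals $\cH^*(\Phi)_x$.

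(b) Inertia acts trivially on $H^n_c(Y)$. An element $\sigma$ fixes the coordinates $y_i$ of $Z$, so it multiplies $y_i'=\varpi^{-v}y_i$ by $(\sigma(\varpi)/\varpi)^{-v}$. Under \eqref{VY} it therefore acts on $V$ as pull-back by this scalar.

(c) By Lemma~\ref{cone}, $j$ is the map $H^n_c(Z)\to H^n(\bar Z)\to H^n(Z)$. The kernels and cokernels of both arrows are subquotients of $H^*(D)$, on which $\mu_m$ acts trivially. So $V_{\ne1}\simeq W_{\ne1}$. Since $p\colon Z\to P\setminus D$ is a $\mu_m$-torsor, the invariant part of $j$ is
\[
H^n_c(P\setminus D)\to H^n(P)\to H^n(P\setminus D).
\]
The second arrow is zero, because $mh=[D]$ vanishes on $P\setminus D$.

(d) As in (c), $\alpha\mapsto\can p^*\alpha$ is an isomorphism $H^n(P\setminus D)\to W_1$. Lemma~\ref{key} gives the first assertion. The map $p\colon\bar Z\to P$ has degree $m$ and is the identity on $D$. Hence $\partial=p^*\partial_P$, where $\partial_P\colon H^{n-1}(D)\to H^n_c(P\setminus D)$ is the boundary map. Up to sign, $\partial_P$ is the transpose of $\res$. Lemmas~\ref{cone} and~\ref{key} now give
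\[
\langle\can p^*\alpha',\Var(\sigma_0)\can p^*\alpha\rangle
=\pm v\int_Zp^*(\alpha'\cup\partial_P\res\alpha)
=\pm mv\int_D\res\alpha'\cup\res\alpha .
\]
This form is $(-1)^{n-1}$-symmetric. By the Gysin sequence and the vanishing in (c), $\res$ is injective, and its image is the orthogonal complement of the image of $H^{n-1}(P)$ in $H^{n-1}(D)$. The latter image is zero or is spanned by $h^{(n-1)/2}$, whose self-intersection is $m\ne0$. So the form is nondegenerate.
\end{proof}

\section{Proof of parts (1)--(3)}

Fix $x\in\Sigma$. Take $m=\operatorname{lcm}(k_0,\dots,k_n)$ and $F=\sum a_iy_i^m$. The group $G=\mu_m^{n+1}$ acts on $Z$ and $Y$. It preserves the pairing and commutes with $j$, $\Var(\sigma)$ and \eqref{VY}. We include a proof of the following classical fact.

\begin{lemma}\label{fermat}
As a representation of $G$, $V$ is the sum of the characters $(\beta_0,\dots,\beta_n)$ with all $\beta_i\ne1$, each occurring once.
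\end{lemma}

\begin{proof}
For an automorphism of a smooth projective variety whose order is invertible in the ground field, the Lefschetz number is the Euler characteristic of the fixed locus (cf.\ \cite[Theorem 3.2]{DL}). Apply this to the closure of $Y_\bs$ and to its boundary. It shows that the alternating trace of $g\in G$ on $H^*_c(Y_\bs)$ is $\chi_c(Y_\bs^g)$.

If exactly $r$ components of $g$ equal $1$, then $Y_\bs^g$ is an affine Fermat hypersurface in $r$ variables. A smooth hypersurface of degree $m$ in $\mathbb P^r$ has Euler characteristic $r+1+((1-m)^{r+1}-1)/m$. Subtracting the part at infinity gives $\chi_c(Y_\bs^g)=1-(1-m)^r$, which also holds for $r=0$. By Proposition~\ref{hom}(a), this equals $1+(-1)^n\Tr(g\mid V)$. Hence
\[
\Tr(g\mid V)=(m-1)^r(-1)^{n+1-r}=\prod_{i=0}^n\sum_{\beta\ne1}\beta(g_i).\qedhere
\]
\end{proof}

The formulas $z_i=y_i^{m/k_i}$ define a finite flat map $\varphi$ from $Z$ to the model \eqref{model}. It is the quotient by $G_0=\prod\mu_{m/k_i}$, and there is a single point above the origin. We have $E=(\varphi_*E)^{G_0}$. By (N1), pull-back therefore identifies the stalk of $\Phi$ on $X$ at $x$ with the $G_0$-invariants of the stalk on $Z$, and gives
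\[
V_x=V^{G_0},\qquad W_x=W^{G_0}.
\]
These identifications respect the Galois action, $j$ and the variation. They multiply the pairing by $\deg\varphi$. By Proposition~\ref{hom}(a), the pairing of $W_x$ with $V_x$ is perfect and $\Phi$ is concentrated in degree $n$ on $X$. Part (2) now follows from (N1) and (N3), for any choice of bases.

Let $g_i\in G$ multiply $y_i$ by $\omega^{-1}$ and fix the other coordinates. Then $G_0$ is generated by the $g_i^{k_i}$, and $T=g_0^*\cdots g_n^*$. By Lemma~\ref{fermat}, $V_x$ has a basis $(e_\zeta)_{\zeta\in\Xi_x}$ with $g_i^*e_\zeta=\zeta_ie_\zeta$, and each vector is unique up to a scalar. Thus $Te_\zeta=\Lambda_\zeta e_\zeta$, and Proposition~\ref{hom}(b) gives the inertia action in (1). The dual vector $e_\zeta^*$ has character $\zeta^{-1}$. By $G$-equivariance,
\[
(e_\zeta,e_\xi)=0\quad\text{for }\xi\ne\zeta^{-1},\qquad
\Var_x(\sigma)e_\zeta^*\in E\,e_{\zeta^{-1}} .
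\]

We choose the scalars so that
\begin{align}
(e_\zeta,e_{\zeta^{-1}})&=(-1)^{n(n+1)/2}(\Lambda_\zeta-1)/d_\zeta&&\text{if }\Lambda_\zeta\ne1,\label{n1}\\
\langle e^*_{\zeta^{-1}},\Var_x(\sigma_0)e_\zeta^*\rangle&=v\,d_\zeta&&\text{if }\Lambda_\zeta=1.\label{n2}
\end{align}
To see that this is possible, note that the left sides are nonzero by Proposition~\ref{hom}(c),(d). When $\zeta$ is replaced by $\zeta^{-1}$, they are multiplied by $(-1)^n$ and $(-1)^{n-1}$ respectively, by (N3) and Proposition~\ref{hom}(d). The right sides are nonzero and change by the same signs, because
\begin{equation}\label{dinv}
d_{\zeta^{-1}}=(-1)^{n+1}\Lambda_\zeta^{-1}d_\zeta .
\end{equation}
So each set $\{\zeta,\zeta^{-1}\}$ imposes a single condition. We meet it by rescaling $e_\zeta$, taking a square root in $E$ if $\zeta=\zeta^{-1}$.

If $\Lambda_\zeta=1$, then $je_\zeta=0$ by Proposition~\ref{hom}(c). Together with \eqref{n1}, this proves (1).

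For (3), suppose first that $\Lambda_\zeta=1$. Then \eqref{n2} and Proposition~\ref{hom}(d) give
\[
\Var_x(\sigma)e_\zeta^*=d_\zeta\,v\,\nu(\sigma)\,e_{\zeta^{-1}}.
\]
If $\Lambda_\zeta\ne1$, then \eqref{n1}, \eqref{dinv} and the definition of $(\ ,\ )$ give $je_{\zeta^{-1}}=(1-\Lambda_\zeta)d_\zeta^{-1}e_\zeta^*$. Since $\Var_x(\sigma)j=\sigma-1$, we get
\[
\Var_x(\sigma)e_\zeta^*=\frac{d_\zeta}{1-\Lambda_\zeta}(\sigma-1)e_{\zeta^{-1}}
=d_\zeta\,\frac{\kappa_\zeta(\sigma)-1}{1-\Lambda_\zeta}\,e_{\zeta^{-1}} .
\]
The global formula follows from (N2) and (2). Every $C_{\zeta,x}$ vanishes on wild inertia, so the action is tame. This proves (3).

\section{Proof of part (4)}\label{frob}

The description of $V_x^I$ follows from (1). Now let $R$ have residue field $\FF_q$. Let $H\subset G$ be generated by $G_0$ and the scalar $\omega^v$. Then \eqref{VY} identifies $V_x^I$ with $H^n_c(Y_\bs)^H$. This respects Frobenius: since $K(\varpi)/K$ is totally ramified, Frobenius has a lift fixing $\varpi$. Applying the trace formula to the twists of $Y_s$ by elements of $H$, and averaging, gives
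\begin{equation}\label{count}
Q^n+(-1)^n\Tr(\Frob_q^r\mid V_x^I)=\frac1{|H|}\sum_{h\in H}\#\{y\in Y(\overline\FF_q):y_i^Q=h_iy_i\text{ for all }i\}.
\end{equation}
For each point counted, the elements $b_i=y_i^m$ lie in $\FF_Q$ and satisfy $\sum\bar a_ib_i=-\bar u$.

For a character $\beta$ of $\mu_m$ with $\beta^{Q-1}=1$, define a character of $\FF_Q^\times$ by $\chi_\beta(b)=\beta(y^{Q-1})$, where $y^m=b$. It is nontrivial if $\beta$ is, since $y^{Q-1}$ takes every value in $\mu_m$. Put $\chi_\beta(0)=1$ if $\beta=1$, and $\chi_\beta(0)=0$ otherwise. For $b\in\FF_Q$ and $h\in\mu_m$,
\[
\#\{y:y^m=b,\ y^Q=hy\}=\sum_{\beta^{Q-1}=1}\beta(h)^{-1}\chi_\beta(b).
\]
Indeed, both sides are $1$ if $b=0$. If $b\ne0$, the left side is $m^{-1}\sum_\beta\sum_{y^m=b}\beta(y^{Q-1}/h)$, and the inner sum vanishes unless $\beta^{Q-1}=1$. So the right side of \eqref{count} equals
\[
\sum_{(\beta_i)}\ \sum_{\sum\bar a_ib_i=-\bar u}\ \prod_i\chi_{\beta_i}(b_i),
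\]
where $(\beta_i)$ runs over the characters of $G/H$ with all $\beta_i^{Q-1}=1$.

The trivial tuple contributes $Q^n$. A nontrivial tuple with some $\beta_i=1$ contributes $0$: after eliminating $b_i$, its sum is a product of complete character sums, at least one of them nontrivial. The remaining tuples are given by $\beta_i(\omega)=\zeta_i^{-1}$, where $\zeta\in\Xi_x$, $\Lambda_\zeta^v=1$ and all $\zeta_i^{Q-1}=1$. For these, $\chi_{\beta_i}=\chi_{\zeta_i}$, and the substitution $b_i=\bar ut_i/\bar a_i$ turns the inner sum into
\[
(-1)^nJ(\chi_{\zeta_0},\dots,\chi_{\zeta_n})\prod_i\chi_{\zeta_i}(\bar u/\bar a_i).
\]
Inserting this in \eqref{count} proves (4) and completes the proof of Theorem~\ref{main}.\qed

\end{document}
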